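\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{A short computation of the cohomology of the Hilbert scheme of two points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\s{\mathrm{Sq}}
\def\res{\operatorname{res}}
\def\im{\operatorname{im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

The Hilbert scheme $X^{[2]}$ of a complex manifold $X$ is obtained by blowing up the diagonal in $X\times X$ and dividing by the involution that switches the factors. Totaro determined its mod 2 cohomology by describing the kernel of the pushforward from the exceptional divisor in terms of Steenrod squares. He deduced that if the integral cohomology of $X$ is torsion-free, then so is that of $X^{[2]}$ \cite[Theorems 2.1 and 2.2]{Totaro}. This paper gives a short proof of both theorems, for compact and noncompact manifolds (Theorems \ref{kernel} and \ref{torsionfree}).

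These results were used by Voisin in her work on zero-cycles on cubic hypersurfaces \cite{Voisin}, by Menet to find an integral basis when $X$ is a surface \cite[section 7.3]{Menet}, and by Kharlamov and R\u{a}sdeaconu to study real Hilbert squares \cite{KR1,KR2}. For projective surfaces, Totaro later proved torsion-freeness for any number of points \cite{Totarosurface}. In arbitrary dimension, the original proof is the only one I know of. It finds the cohomology of the configuration space of two points from the Nakaoka--Milgram calculation for symmetric products and the Dold--Thom theorem. It then computes a boundary map on classes coming from submanifolds, and reaches all classes through Thom's representability theorem and an embedding in $X\times\C\mathbf{P}^N$. Torsion is excluded by computing and comparing the mod 2 and rational Betti numbers.

Two arguments replace these steps. First, we use the equivariant class on $X\times X$ by which Steenrod squares are defined. Its restriction to the diagonal is, by definition, the polynomial in Steenrod squares that we need. A Mayer--Vietoris sequence and a comparison of leading terms then give the kernel. Second, we show that a class of order 2 on $X^{[2]}$ would be the pushforward of a class killed by 2 on the blow-up of $X\times X$, where there is no 2-torsion. Neither argument counts dimensions.

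The use of Steenrod's equivariant classes for configurations of two points goes back to Haefliger, who computed the mod 2 cohomology of the configuration space of a closed manifold that way \cite{Haefliger}; see \cite[section 8]{Gonzalez} for an account. Section \ref{sectionconfig} is a variant of his method, proved from the start and without compactness. The passage through the real projective tangent bundle in section \ref{sectionboundary} is taken from \cite[section 3]{Totaro}. The transfer for a ramified covering \cite{Smith}, used in section \ref{sectiontorsion}, was applied by Menet to the odd torsion and the torsion-free part of the cohomology of quotients by involutions \cite{Menet}. Here it handles the 2-torsion as well.

\section{Main results}

Throughout, $X$ is a complex manifold of complex dimension $n\geq 1$ whose integral homology is finitely generated. Totaro assumes that $X$ is homeomorphic to $K-K'$ for a finite CW-pair $(K,K')$. That implies our hypothesis, since Poincar\'e duality then gives $H_d(X,\Z)\cong H^{2n-d}(K,K';\Z)$. Cohomology has coefficients in $\F_2$ unless others are shown, and classes are taken to be homogeneous.

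Let $q\colon Y\to X\times X$ be the blow-up of the diagonal. Write $\sigma$ for the switch on $X\times X$ and for its lift to $Y$, and $g\colon Y\to X^{[2]}$ for the quotient by $\sigma$. The exceptional divisor $E_X$ is the bundle of complex lines in $TX$, and it is the fixed locus of $\sigma$ on $Y$. We have inclusions
$$\iota\colon E_X\to Y,\qquad i=g\iota\colon E_X\to X^{[2]}.$$
Let $e\in H^2E_X$ be the first Chern class mod 2 of the tautological line bundle $O(-1)$. By the projective bundle theorem, $1,e,\ldots,e^{n-1}$ is a basis for $H^*E_X$ over $H^*X$.

\begin{theorem}[Totaro]
\label{kernel}
As $u$ ranges over $H^*X$, the following classes span the kernel of $i_*\colon H^*E_X\to H^{*+2}X^{[2]}$:
$$\begin{array}{llll}
\textup{(a)} & e^j(e^au+e^{a-1}\s^2u+\cdots+\s^{2a}u), & |u|=2a, & 0\leq j\leq n-1-a;\\[2pt]
\textup{(b)} & e^j(e^au+e^{a-1}\s^2u+\cdots+\s^{2a}u), & |u|=2a+1, & 0\leq j\leq n-1-a;\\[2pt]
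\textup{(c)} & e^j(e^{a-1}\s^1u+e^{a-2}\s^3u+\cdots+\s^{2a-1}u), & |u|=2a, & 0\leq j\leq n-1-a;\\[2pt]
\textup{(d)} & e^j(e^a\s^1u+e^{a-1}\s^3u+\cdots+\s^{2a+1}u), & |u|=2a+1, & 0\leq j\leq n-2-a.
\end{array}$$
\end{theorem}

\begin{theorem}[Totaro]
\label{torsionfree}
\textup{(1)} If $H^*(X,\Z)$ has no 2-torsion, then the classes \textup{(a)} and \textup{(b)}, with $u$ taken from a basis of $H^*X$, form a basis of $\ker(i_*)$.

\textup{(2)} Let $p$ be a prime. If $H^*(X,\Z)$ has no $p$-torsion, then neither does $H^*(X^{[2]},\Z)$. In particular, $H^*(X^{[2]},\Z)$ is torsion-free whenever $H^*(X,\Z)$ is.
\end{theorem}

\section{The boundary map}
\label{sectionboundary}

Let $B=X^{[2]}-E_X=(X\times X-X)/\sigma$ be the configuration space. Let $P$ be the bundle of real lines in $TX$, with tautological line bundle $L$, and put $b=w_1L$. Then $1,b,\ldots,b^{2n-1}$ is a basis for $H^*P$ over $H^*X$. Taking the complex span of a real line defines $h\colon P\to E_X$. Since $h^*O(-1)=L\otimes_{\R}\C$, we have $h^*e=w_2(L\oplus L)=b^2$.

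Choose an invariant open tubular neighborhood $W$ of $E_X$ in $Y$. Thus $W$ is identified with the total space of $O(-1)$, with $\sigma$ acting by $-1$. Its two images
$$V=q(W)\subset X\times X,\qquad N=g(W)\subset X^{[2]}$$
are open. Blowing down the zero section of $O(-1)$ gives $TX$, so $V$ is homeomorphic to $TX$, again with $\sigma$ acting by $-1$. Scaling gives deformation retractions of $N$ onto $E_X$ and, equivariantly, of $V$ onto the diagonal $X$. Moreover,
$$N-E_X=(V-X)/\sigma=(TX-X)/\{\pm 1\}\simeq P,$$
and under these equivalences the inclusion $N-E_X\to N$ becomes $h$. Write
$$\rho\colon H^*B\to H^*(N-E_X)=H^*P$$
for the restriction.

\begin{lemma}
\label{boundary}
We have $\ker(i_*)=\partial(\im\rho)$, where $\partial\colon H^{*+1}P\to H^*E_X$ is the $H^*X$-linear map with $\partial(b^{2k})=0$ and $\partial(b^{2k+1})=e^k$.
\end{lemma}

\begin{proof}
Consider the localization sequences for $E_X$ in $X^{[2]}$ and in $N$:
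\begin{gather*}
H^{d+1}B\longrightarrow H^dE_X\xrightarrow{\ i_*\ }H^{d+2}X^{[2]}\longrightarrow H^{d+2}B,\\
H^{d+1}E_X\xrightarrow{\ h^*\ }H^{d+1}P\xrightarrow{\ \partial\ }H^dE_X.
\end{gather*}
By naturality the boundary map in the first sequence is $\partial\rho$, so we only have to identify the boundary map $\partial$ in the second. It is linear over $H^*N=H^*E_X$, with $e$ acting on $H^*P$ as $b^2$, and $\partial 1=0$. To see that $\partial b=1$, work over one connected component of $X$, so that $H^0E_X=\F_2$. The image of $h^*$ is spanned over $H^*X$ by $1,b^2,\ldots,b^{2n-2}$. It does not contain $b$, and so $\partial b\neq 0$.
\end{proof}

\section{The configuration space, and proof of Theorem \ref{kernel}}
\label{sectionconfig}

We now find the image and kernel of $\rho$. The image gives Theorem \ref{kernel}, and the kernel will give torsion-freeness.

For a space $M$ with an action of $G=\Z/2$, let $H^*_GM=H^*((M\times S^\infty)/G)$. Let $b\in H^1_GM$ be the class of the double cover $M\times S^\infty\to (M\times S^\infty)/G$. The Gysin sequence of this cover is
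\begin{equation}
\label{gysin}
H^dM\xrightarrow{\ t\ }H^d_GM\xrightarrow{\ b\ }H^{d+1}_GM\xrightarrow{\ \res\ }H^{d+1}M,
\end{equation}
where $t$ is the transfer and $\res\circ\, t=1+\sigma^*$. For a free action $H^*_GM=H^*(M/G)$, and for a trivial action $H^*_GM=(H^*M)[b]$. In particular,
$$H^*_G(X\times X-X)=H^*B,\qquad H^*_GV=(H^*X)[b],\qquad H^*_G(V-X)=H^*P,$$
and on $P$ the two meanings of $b$ agree. Restriction from $X\times X$ to $V$ is identified with restriction to the diagonal, $\Delta^*\colon H^*_G(X\times X)\to (H^*X)[b]$.

Steenrod's construction assigns to each $u\in H^rX$ a class $\lambda(u)\in H^{2r}_G(X\times X)$ such that
\begin{equation}
\label{steenrod}
\res\lambda(u)=u\otimes u,\qquad \Delta^*\lambda(u)=S(u):=b^ru+b^{r-1}\s^1u+\cdots+\s^ru.
\end{equation}
The second formula is the standard definition of the Steenrod squares, together with the facts that $\s^0$ is the identity and $\s^k=0$ for $k<0$; see \cite[section 4.L]{Hatcher} or \cite[Chapter VII]{SE}. (For $r=0$, the class $\lambda(u)$ is just the invariant function $u\otimes u$.)

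Fix a basis $u_1,\ldots,u_s$ of $H^*X$, and let $A\subset H^*(X\times X)$ be the span of the $u_k\otimes u_l$ with $k<l$. By the K\"unneth formula, $1+\sigma^*$ is injective on $A$, and the invariants in $H^*(X\times X)$ are spanned by $(1+\sigma^*)A$ and the $u_k\otimes u_k$. The next lemma is classical, going back to Steenrod.

\begin{lemma}
\label{span}
The vector space $H^*_G(X\times X)$ is spanned by $t(A)$ and the classes $b^m\lambda(u_k)$ with $m\geq 0$. Also, $\Delta^*t=0$.
\end{lemma}

\begin{proof}
For any $z\in H^*_G(X\times X)$, the class $\res z$ is invariant. So, after subtracting from $z$ an element of $t(A)$ and some of the $\lambda(u_k)$, we have $\res z=0$. By \eqref{gysin}, $z$ is then $b$ times a class of lower degree. Since $b\,t(x)=0$ for all $x$, the first statement follows by induction on the degree. The second holds because $b\,\Delta^*t(x)=0$ and $b$ is not a zero divisor in $(H^*X)[b]$.
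\end{proof}

\begin{lemma}
\label{config}
\textup{(1)} The image of $\rho$ is spanned by the classes $b^mS(u)$ with $u\in H^*X$, $m\geq 0$, and $m+|u|<2n$.

\textup{(2)} Every element of $\ker\rho$ is $t(x)|_B$ for some $x\in A$.
\end{lemma}

\begin{proof}
Each class $b^mS(u)$ in $H^*P$ is in the image of $\rho$, because it is the restriction of $b^m\lambda(u)$.

Conversely, let $\beta\in H^*B$. There is a unique polynomial $f\in (H^*X)[b]=H^*_GV$ of degree less than $2n$ in $b$ whose image in $H^*P$ is $\rho(\beta)$. Thus $\beta$ and $f$ are equivariant classes on the open sets $X\times X-X$ and $V$ that agree on the intersection. By Mayer--Vietoris, there is a class $z\in H^*_G(X\times X)$ with $z|_B=\beta$ and $\Delta^*z=f$. Lemma \ref{span} gives an element $x\in A$ and a finite set $I$ of pairs $(m,k)$ such that
$$z=t(x)+\sum_{(m,k)\in I}b^m\lambda(u_k),\qquad\text{and hence}\qquad f=\sum_{(m,k)\in I}b^mS(u_k).$$
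By \eqref{steenrod}, the polynomial $b^mS(u_k)$ has leading term $b^{m+|u_k|}u_k$. These terms are linearly independent for distinct pairs $(m,k)$. So if $I$ is not empty, then $f$ is nonzero and its degree in $b$ is the largest of the numbers $m+|u_k|$. All these numbers are therefore less than $2n$, which proves (1). If $\rho(\beta)=0$, then $f=0$, and so $I$ is empty. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
By Lemmas \ref{boundary} and \ref{config}(1), the kernel of $i_*$ is spanned by the classes
$$\partial(b^mS(u))=\sum_{\substack{0\leq k\leq r\\ m+r-k\text{ odd}}}e^{(m+r-k-1)/2}\,\s^ku,$$
where $r=|u|$, $m\geq 0$, and $m+r<2n$. The four possibilities
$$(r,m)=(2a,2j+1),\quad (2a+1,2j),\quad (2a,2j),\quad (2a+1,2j+1)$$
give (a), (b), (c), (d), in that order. The inequality $m+r<2n$ says that $j\leq n-1-a$ in the first three cases and that $j\leq n-2-a$ in the last.
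\end{proof}

\section{Absence of torsion}
\label{sectiontorsion}

The proper holomorphic maps $q$, $g$, $\iota$ have pushforwards on cohomology. With coefficients in $\Z$ or $\F_2$, these satisfy
\begin{equation}
\label{push}
q_*q^*=1,\qquad g_*g^*=2,\qquad g^*g_*=1+\sigma^*,\qquad g^*i_*=2\iota_*.
\end{equation}
The first two formulas hold because $q$ and $g$ have degrees 1 and 2. The third is the usual transfer formula. Indeed, since $g$ is finite, its pushforward is induced by a map of sheaves $g_*\Z\to\Z$, and likewise for $\F_2$. That map sends a locally constant function $\phi$ to $\phi+\sigma^*\phi$ over the dense open set $B$, and hence everywhere. The fourth formula follows from the third: we have $i_*=g_*\iota_*$, and $\sigma^*\iota_*=\iota_*$ because $\sigma$ is a holomorphic involution with $\sigma\iota=\iota$.

Over $B$, the pushforward $g_*$ is the transfer of an unramified double cover. So $(g_*q^*x)|_B=t(x)|_B$ for all $x\in H^*(X\times X)$.

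\begin{lemma}
\label{pullback}
If $\alpha\in H^*(X^{[2]},\F_2)$ and $g^*\alpha=0$, then $\alpha$ is in the image of $i_*$.
\end{lemma}

\begin{proof}
Since $i^*\alpha=\iota^*g^*\alpha=0$, the class $\alpha$ vanishes on $N$, and so $\rho(\alpha|_B)=0$. By Lemma \ref{config}(2) and the localization sequence,
$$\alpha=g_*q^*x+i_*y$$
for some $x\in A$ and $y\in H^*E_X$. Applying $g^*$ and using \eqref{push} mod 2 gives $q^*(1+\sigma^*)x=0$. But $q^*$ is injective, and $1+\sigma^*$ is injective on $A$. So $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsionfree}]
Part (1) follows from Theorem \ref{kernel} as in \cite{Totaro}. If $H^*(X,\Z)$ has no 2-torsion, then the Bockstein $\s^1$ vanishes on $H^*X$, and so does $\s^{2k+1}=\s^1\s^{2k}$. Hence the classes (c) and (d) are zero. The classes (a) and (b) are linear in $u$ and have leading terms $e^{j+a}u$ with $j+a<n$. So they are linearly independent when $u$ is taken from a basis.

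For (2), we first check that $H^*(Y,\Z)$ has no $p$-torsion. The integral cohomology of $X\times X$ and of $E_X$ has none, by the K\"unneth and projective bundle theorems. So a class $\xi\in H^*(Y,\Z)$ with $p\xi=0$ vanishes on $W\simeq E_X$. It therefore comes from $H^*(Y,W;\Z)$, which equals $H^*(X\times X,V;\Z)$ by excision. Thus $\xi=q^*x$ for some integral class $x$. Since $x=q_*\xi$ is killed by $p$, we get $x=0$ and $\xi=0$.

Now let $\alpha\in H^*(X^{[2]},\Z)$ satisfy $p\alpha=0$. Then $g^*\alpha=0$, and so $2\alpha=g_*g^*\alpha=0$. This shows that $\alpha=0$ if $p$ is odd.

Suppose that $p=2$. By Lemma \ref{pullback}, the reduction of $\alpha$ mod 2 is in the image of $i_*$. Every mod 2 class on $E_X$ lifts to an integral class, because $H^*(E_X,\Z)$ has no 2-torsion. So there are integral classes $y$ on $E_X$ and $\gamma$ on $X^{[2]}$ with
$$\alpha=i_*y+2\gamma.$$
Put $\xi=\iota_*y+g^*\gamma$ in $H^*(Y,\Z)$. By \eqref{push},
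$$g_*\xi=\alpha\qquad\text{and}\qquad 2\xi=g^*\alpha=0.$$
As $H^*(Y,\Z)$ has no 2-torsion, $\xi=0$. Therefore $\alpha=0$.
\end{proof}

\begin{remark}
The mod 2 Betti numbers were not needed, but they can be read off. The map $x\mapsto t(x)|_B$ is injective on $A$: if $t(x)|_B=0$, then $g_*q^*x$ is in the image of $i_*$, and applying $g^*$ gives $x=0$ as in Lemma \ref{pullback}. Thus $\ker\rho\cong A$. By the proof of Lemma \ref{config}, $\im\rho$ has a basis consisting of the $b^mS(u_k)$ with $0\leq m<2n-|u_k|$. This recovers the Betti numbers of $B$ given in \cite[Theorem 4.2]{Totaro}. Those of $X^{[2]}$ then follow from Theorem \ref{kernel} and the localization sequence.
\end{remark}

\end{document}
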